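\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Norm}{\mathrm{N}}
\newcommand{\Disc}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Ht}{ht}

\title[Small primes and the Elekes--R\'onyai problem]
{Small primes and the Elekes--R\'onyai problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

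\begin{abstract}
Let $f(x,y)=x+y+(x-y)^2$. We construct arbitrarily large finite sets $A\subset\R$ with
\[
        |f(A,A)|\le |A|^{2-1/30}.
\]
This gives an explicit exponent in Pohoata's counterexample to the conjecture of Elekes on expanding polynomials. We also determine the order of the best possible saving at every level of additive doubling: for large $n$ and $2\le n^{\eps}\le n$, the smallest image of an $n$-element set with $|A+A|\le n^{1+\eps}$ has size $n^{2-\Theta(1/\log(2/\eps))}$.

The constructions replace a sparse set of completely split primes by all the odd primes up to a given bound, which are allowed to have residue degree two.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A polynomial in $\R[x,y]$ is called \emph{special} if it has the form $g(u(x)+v(y))$ or $g(u(x)v(y))$ for univariate polynomials $g,u,v$. Special polynomials can take only $O(n)$ values on an $n\times n$ Cartesian product, and Elekes and R\'onyai \cite{ER} showed that no other polynomial can. Their superlinear lower bound was improved to $\Omega(n^{4/3})$ by Raz, Sharir, and Solymosi \cite{RSS}, and then to $\Omega(n^{3/2})$ by Solymosi and Zahl \cite{SZ}. Elekes conjectured that the truth is $n^{2-o(1)}$.

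Pohoata \cite{Poh} recently disproved this conjecture using the non-special polynomial
\[
        f(x,y)=x+y+(x-y)^2,
\]
which we fix for the rest of the paper. His theorem has two parts. First, for some $c>0$ there are arbitrarily large sets $A\subset\R$ with $|f(A,A)|\le|A|^{2-c}$. Second, one may require $|A+A|\le|A|^{1+\eps}$ as well, if $c$ is replaced by some $c_\eps>0$. The proof combines a congruence restriction in the spirit of \cite{CMPSY} with the towers of number fields behind the counterexamples to the unit distance and sum--product conjectures \cite{Remarks,BSSZ}. Related constructions have since appeared in \cite{Lav,LPZ,RSW}.

No value of $c$ is given in \cite{Poh}, and we know of none in the literature. The argument there, with its fixed set of primes, gives a saving $c_\eps$ of order $\eps$. We strengthen both parts of the theorem.

\begin{theorem}\label{thm:explicit}
There are finite sets $A\subset\R$ of arbitrarily large size with
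\[
        |f(A,A)|\le|A|^{2-1/30}
        \qquad\text{and}\qquad
        |A+A|\le|A|^{1+1/6000}.
\]
\end{theorem}

For the second part we find the correct order of magnitude. Given $0<\eps\le1$ and an integer $n\ge2^{1/\eps}$, define $c(n,\eps)$ by
\[
        n^{2-c(n,\eps)}
        =\min\bigl\{|f(A,A)|:\ A\subset\R,\ |A|=n,\ |A+A|\le n^{1+\eps}\bigr\}.
\]
This range of parameters runs from sets with $|A+A|\le 2|A|$ to unrestricted sets. All logarithms are natural.

\begin{theorem}\label{thm:sharp}
As $\eps\to0$, uniformly in $n\ge2^{1/\eps}$,
\begin{equation}\label{eq:sharp}
        \frac{\frac12\log2-o(1)}{\log(1/\eps)}
        \le c(n,\eps)\le
        \frac{2\log2+o(1)}{\log(1/\eps)}.
\end{equation}
Consequently, there are absolute constants $c_1,c_2,n_0>0$ such that
\[
        \frac{c_1}{\log(2/\eps)}\le c(n,\eps)\le\frac{c_2}{\log(2/\eps)}
        \qquad\text{whenever } n\ge n_0 \text{ and } 2\le n^\eps\le n.
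\]
\end{theorem}

In particular, sets with a power saving exist in every sufficiently large cardinality. At the other end of the range, Theorem~\ref{thm:sharp} shows that the saving $\exp(\Theta(\log n/\log\log n))$ obtained for arithmetic progressions in \cite[Section~2]{Poh} is of the best possible shape among all sets of bounded doubling.

\medskip
\noindent\textbf{Proof overview.}
As in \cite{Poh}, the set $A$ comes from a box in a totally real field $K$ of large degree, and the values of $f$ are forced to be squares modulo many prime ideals $\fp$. Each such ideal roughly halves the image, at the price of multiplying $|A|$ by $\Norm\fp$. A good exponent therefore needs many ideals of \emph{small} norm. The completely split primes used in \cite{Poh} are too sparse for this. Instead we use every odd prime up to a bound $y$, and ask only for residue degree at most two. This can be arranged in an infinite tower whose root discriminant is $\exp(y^{1/2+o(1)})$, while the saving per degree is $\exp(y^{1-o(1)})$.

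Sawin \cite{Saw} used primes of residue degree two, fractional ideals, and well-chosen translates in his explicit bound for unit distances, and we borrow all three ideas. In our setting the identity
\begin{equation}\label{eq:translation}
        f(x+a,y+a)=f(x,y)+2a
\end{equation}
lets us use the translate of a cube that contains the most lattice points. The image can then be compared directly with $|A|$. This loses a factor $\Disc_K^{1/2}$, where the packing argument of \cite{Poh} loses $\Disc_K$, and it makes the bound on the doubling independent of the discriminant.

These constructions are our main contribution. To show that they have the optimal order, we bound the number of points that a set of small doubling can have on a hyperbola. For progressions of bounded rank, a divisor bound of this kind is due to Chang \cite{Chang}. We need an estimate that is uniform in the doubling, and we include a full proof.

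\medskip
\noindent\textbf{Paper organization.}
Section~\ref{sec:warmup} illustrates the count over $\Q$. Section~\ref{sec:input} constructs the towers and proves the lattice estimates. Theorems~\ref{thm:explicit} and~\ref{thm:sharp} are proved in Sections~\ref{sec:explicit} and~\ref{sec:sharp}. Section~\ref{sec:remarks} gives two consequences and discusses what remains open.

\section{A warm-up over the rationals}\label{sec:warmup}

We first recast the example of \cite[Section~2]{Poh} in the form that we shall generalize. Let $Q$ be odd and squarefree, let $L$ be a positive integer, and put
\[
        \Lambda=Q^{-1}\Z,\qquad A=\Lambda\cap[0,L).
\]
If $x,y\in[0,L)$ and $u=|x-y|$, then $x+y<2L-u$ and $u^2-u\le L^2-L$. Hence
\begin{equation}\label{eq:range}
        0\le f(x,y)<L(L+1)\qquad\text{for all real } x,y\in[0,L).
\end{equation}
For $x,y\in A$ we have $f(x,y)\in(x-y)^2+\Lambda$. The image therefore meets at most $\prod_{p\mid Q}\frac{p+1}2$ cosets of $\Lambda$, one for each square modulo $Q$. By \eqref{eq:range} it is covered by $L+1$ translates of $[0,L)$, and each translate contains $|A|=LQ$ points of each coset. Thus
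\[
        |f(A,A)|\le(L+1)|A|\prod_{p\mid Q}\frac{p+1}{2}
        =\Bigl(1+\frac1L\Bigr)|A|^2\prod_{p\mid Q}\frac{p+1}{2p}.
\]
If $L$ is fixed and $Q$ is the product of the odd primes up to $y$, the saving in the exponent is $(\log2+o(1))/\log y$. Number fields will let $|A|$ tend to infinity with $y$ fixed, while keeping about half of this saving when $y$ is large.

\section{The arithmetic input}\label{sec:input}

Write $\Disc_K$ for the absolute value of the discriminant of $K$. For a finite set $T$ of primes, put $\vartheta(T)=\sum_{p\in T}\log p$. Call a pair $T\subseteq U$ of finite sets of odd primes \emph{admissible} if $3,7\in T$ and
\begin{equation}\label{eq:admissible}
        2|T|+|U|\le\frac{(|T|-1)^2}{4}.
\end{equation}
The next proposition is a direct application of the method of Hajir, Maire, and Ramakrishna \cite{HMR}, who cut towers by powers of inertia and Frobenius elements. It is a variant over $\Q$ of the tower that Sawin \cite{Saw} builds over a quadratic field, and we claim no novelty for it.

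\begin{proposition}\label{prop:tower}
Let $T\subseteq U$ be admissible. There are totally real Galois fields $\Q=K_0\subset K_1\subset\cdots$, with $[K_j:\Q]=2^j$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every prime outside $T$ is unramified in $K_j$;
\item every prime in $T$ has ramification index at most $2$ in $K_j$, and exactly $2$ when $j$ is large;
\item every prime in $U$ has residue degree at most $2$ in $K_j$;
\item $\log\Disc_{K_j}\le\frac12[K_j:\Q]\,\vartheta(T)$, with equality when $j$ is large.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ be the Galois group of the maximal totally real pro-$2$ extension of $\Q$ unramified outside $T$. The quadratic subfields of this extension are the fields $\Q(\sqrt m)$, where $m>1$ divides $\prod_{p\in T}p$ and $m\equiv1\pmod4$. Since $3\in T$, the minimal number of generators of $G$ is $g=|T|-1$. By Shafarevich's bound for the relation rank, $G$ has a pro-$2$ presentation with $g$ generators and at most $|T|$ relations; see \cite[Chapter~11]{Koch}, or the formulas recalled in \cite{HMR}.

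Fix a place above each $p\in U$, and an element $F_p$ of its decomposition group that lifts the Frobenius automorphism. For $p\in T$ the ramification is tame, so the inertia group has a topological generator $\tau_p$. Let $\Gamma$ be the quotient of $G$ by the closed normal subgroup generated by
\[
        \tau_p^2\quad(p\in T),\qquad F_p^2\quad(p\in U).
\]
These elements are squares, so they lie in the Frattini subgroup. Hence $\Gamma$ still has generator rank $g$, and it has at most $2|T|+|U|\le g^2/4$ relations. The Golod--Shafarevich theorem, in the form due to Gasch\"utz and Vinberg, says that a nontrivial finite $2$-group of generator rank $g$ requires more than $g^2/4$ relations \cite[Chapter~7]{Koch}. So $\Gamma$ is infinite.

Choose a descending chain of open normal subgroups of $\Gamma$, of indices $1,2,4,\dots$, which passes through the Frattini subgroup. Let $K_j$ be their fixed fields. Then (i), (iii), and the upper bound in (ii) hold by construction. For large $j$, the field $K_j$ contains all the quadratic fields listed above. Every $p\in T$ ramifies in one of them, namely $\Q(\sqrt p)$, $\Q(\sqrt{3p})$, or $\Q(\sqrt{21})$. This gives (ii). Finally, in a Galois field of degree $d$, a tame prime with ramification index $e$ divides the discriminant to the power $d(1-1/e)$. This gives (iv).
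\end{proof}

For the rest of this section, let $K$ be any field in this tower and let $d$ be its degree. Let $\fq$ be the product of all the distinct prime ideals of $\OK$ lying above primes of $U$. If $e_p$ is the ramification index of $p$ in $K$, then
\begin{equation}\label{eq:norm}
        \log\Norm\fq=d\sum_{p\in U}\frac{\log p}{e_p}.
\end{equation}
The density of the squares in $\OK/\fq$ is
\[
        \rho=\prod_{\fp\mid\fq}\frac{1+1/\Norm\fp}{2}.
\]

\begin{lemma}\label{lem:density}
We have $\rho\,\Disc_K^{1/2}\le e^{-\kappa d}$, where
\[
        \kappa=\frac{\log2}{2}\Bigl(|U|-\frac{|T|}{2}\Bigr)-\frac{\vartheta(T)}{4}-0.12.
\]
\end{lemma}

\begin{proof}
A prime $p\in U$ of residue degree $2$ contributes $\bigl((1+p^{-2})/2\bigr)^{d/(2e_p)}$ to $\rho$. A prime of residue degree $1$ contributes no more than this, since $\bigl((1+p^{-1})/2\bigr)^2\le(1+p^{-2})/2$. Therefore
\[
        \frac{\log\rho}{d}\le-\frac{\log2}{2}\sum_{p\in U}\frac1{e_p}+\frac12\sum_{p\in U}\frac1{p^2}.
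\]
The first sum is at least $|U|-|T|/2$, and the second is at most $\pi^2/8-1<0.24$. Now apply Proposition~\ref{prop:tower}(iv).
\end{proof}

Use the $d$ real embeddings to regard $K$ as a subring of $\R^d$. The fractional ideal $\Lambda=\fq^{-1}$ is then a lattice of covolume $\Disc_K^{1/2}/\Norm\fq$. For a positive integer $L$, an \emph{$L$-cube} is a translate of $[0,L)^d$. Let $\nu(L)$ be the largest number of points of $\Lambda$ in an $L$-cube.

\begin{lemma}\label{lem:cube}
We have
\begin{equation}\label{eq:nu}
        \nu(L)\ge L^d\,\Norm\fq\,\Disc_K^{-1/2},\qquad
        \nu(2L)\le2^d\nu(L),\qquad
        \nu(1)\le2^d\,\Norm\fq.
\end{equation}
Moreover, every set $P\subset\Lambda$ contained in an $L$-cube satisfies
\begin{equation}\label{eq:image}
        |P+P|\le2^d\nu(L)
        \qquad\text{and}\qquad
        |f(P,P)|\le\rho\,\Norm\fq\,(L+1)^d\,\nu(L).
\end{equation}
\end{lemma}

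\begin{proof}
The first bound in \eqref{eq:nu} follows by averaging over translates, and the second by subdividing the cube. A nonzero element of $\Lambda$ has norm at least $1/\Norm\fq$ in absolute value. Thus the points of $\Lambda$ are $(\Norm\fq)^{-1/d}$-separated in the supremum norm, and $\nu(1)\le((\Norm\fq)^{1/d}+1)^d\le2^d\,\Norm\fq$.

Now let $P\subset\Lambda\cap(a+[0,L)^d)$, where $a\in\R^d$. The set $P+P\subset\Lambda$ lies in a $2L$-cube, which gives the first bound in \eqref{eq:image}. Applying \eqref{eq:translation} and \eqref{eq:range} in each coordinate gives
\[
        f(P,P)\subset2a+[0,L(L+1))^d.
\]
The right side is a union of $(L+1)^d$ many $L$-cubes. Each of them contains at most $\nu(L)$ points of any given coset of $\Lambda$.

It remains to show that $f(P,P)$ meets at most $\rho\,\Norm\fq$ cosets. For $x,y\in\Lambda$ we have $f(x,y)\in u^2+\Lambda$, where $u=x-y\in\Lambda$. Choose $\gamma\in K$ with valuation $1$ at every $\fp\mid\fq$. Multiplication by $\gamma^2$, followed by reduction at each $\fp\mid\fq$, defines an injection
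\[
        \fq^{-2}/\fq^{-1}\longrightarrow\prod_{\fp\mid\fq}\OK/\fp.
\]
It sends the class of $u^2$ to the square of the reduction of $\gamma u$. The product ring contains exactly $\rho\,\Norm\fq$ squares, so the proof is complete.
\end{proof}

A real embedding of $K$ is an injective ring homomorphism. It therefore carries $P$ to a set $A\subset\R$ with $|A|=|P|$, $|A+A|=|P+P|$, and $|f(A,A)|=|f(P,P)|$. So it suffices to construct our sets inside $K$.

\section{Proof of Theorem \ref{thm:explicit}}\label{sec:explicit}

Let $T$ be the set of odd primes up to $271$, and let $U$ be the set of odd primes up to $5000$. The only numerical facts about primes that we need are
\[
        |T|=57,\qquad|U|=668,\qquad253<\vartheta(T)<254,\qquad4910<\vartheta(U)<4912.
\]
The pair is admissible, because $2\cdot57+668=782\le784=56^2/4$. The constant of Lemma~\ref{lem:density} satisfies
\[
        \kappa>\frac{\log2}{2}\cdot639.5-63.5-0.12>158.
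\]

Take a field $K$ of degree $d$ in the tower, high enough that equality holds in parts (ii) and (iv) of Proposition~\ref{prop:tower}. Set $L=30$. By \eqref{eq:norm},
\[
        L^d\,\Norm\fq\,\Disc_K^{-1/2}=e^{\lambda d},
        \qquad\text{where}\quad
        \lambda=\vartheta(U)-\tfrac34\vartheta(T)+\log30.
\]
The bounds above give $4700<\lambda<4726$.

Let $P$ be the set of points of $\Lambda$ in an $L$-cube that contains $n=\nu(L)$ of them. By \eqref{eq:nu} we have $n\ge e^{\lambda d}$, which tends to infinity along the tower. Lemmas~\ref{lem:density} and~\ref{lem:cube} give
\[
        |f(P,P)|
        \le\rho\,\Disc_K^{1/2}\Bigl(\frac{31}{30}\Bigr)^de^{\lambda d}\,n
        \le e^{(\lambda-157.9)d}\,n.
\]
Since $30\cdot157.9=4737>\lambda$, it follows that
\[
        |f(P,P)|\le e^{29\lambda d/30}\,n\le n^{2-1/30}.
\]
Finally, $|P+P|\le2^dn\le n^{1+(\log2)/\lambda}\le n^{1+1/6000}$. \qed

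\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

It is enough to prove \eqref{eq:sharp}. Indeed, \eqref{eq:sharp} gives the second assertion when $\eps$ is at most a small absolute constant $\eps_0$. For $\eps\ge\eps_0$ and $n\ge2^{1/\eps_0}$ we have $c(n,\eps_0)\le c(n,\eps)\le1$, where the last inequality holds because $f(x,x)=2x$.

\subsection*{The construction}
Let $\eps$ be small and let $n\ge2^{1/\eps}$. Let $d\in\{1,2,4,\dots\}$ be largest with $4^d\le n^\eps$, and take $d=1$ if there is no such value. Put $\lambda=(\log n)/d$. In either case,
\begin{equation}\label{eq:lambda}
        \frac{\log2}{\eps}\le\lambda\le\frac{4\log2}{\eps}.
\end{equation}
Let $U$ be the longest initial segment of the odd primes with $\vartheta(U)<\lambda-\log2$. By the prime number theorem, $|U|=(1+o(1))\lambda/\log\lambda$. Let $T\subseteq U$ consist of the first $\lceil2\sqrt{|U|}\,\rceil+10$ odd primes. This pair is admissible, since \eqref{eq:admissible} is equivalent to $(|T|-5)^2\ge4|U|+24$. Both $|T|$ and $\vartheta(T)$ are $O(\sqrt\lambda\log\lambda)$, so
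\begin{equation}\label{eq:kappa}
        \kappa=\Bigl(\frac{\log2}{2}+o(1)\Bigr)\frac{\lambda}{\log\lambda}.
\end{equation}

Take the field of degree $d$ in the tower. By \eqref{eq:norm} and \eqref{eq:nu}, we have $\nu(1)\le(2e^{\vartheta(U)})^d<n$. Let $L$ be the least power of two with $\nu(L)\ge n$. Then $L\ge2$, and
\[
        \nu(L)\le2^d\nu(L/2)<2^dn.
\]
Choose a set $P$ of exactly $n$ points of $\Lambda$ in an $L$-cube, taking consecutive points if $d=1$. If $d=1$, then $|P+P|<2n\le n^{1+\eps}$. Otherwise \eqref{eq:image} gives $|P+P|\le4^dn\le n^{1+\eps}$. In both cases, \eqref{eq:nu}, \eqref{eq:image}, and Lemma~\ref{lem:density} give
\[
        |f(P,P)|\le\rho\,\Disc_K^{1/2}\Bigl(1+\frac1L\Bigr)^d\nu(L)^2
        \le(8e^{-\kappa})^dn^2.
\]
Thus $c(n,\eps)\ge(\kappa-\log8)/\lambda$. By \eqref{eq:lambda} and \eqref{eq:kappa}, this is the lower bound in \eqref{eq:sharp}.

\subsection*{Reducing the converse to a divisor bound}
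The upper bound in \eqref{eq:sharp} rests on the following estimate.

\begin{proposition}\label{prop:divisor}
Let $B\subset\R^2$ have $N\ge2$ elements, and suppose that $|B+B|\le N^{1+\eps}$. Then the set $S=\{s\ne0:(s,1/s)\in B\}$ satisfies
\[
        |S|\le N^{(\log2+o(1))/\log(1/\eps)},
\]
where $o(1)\to0$ as $\eps\to0$, uniformly in $B$.
\end{proposition}

Assume this for the moment, and let $|A|=n$ and $|A+A|\le n^{1+\eps}$. With $u=x-y$ and $u'=x'-y'$, the equation $f(x,y)=f(x',y')$ reads
\[
        (u-u')(u+u'+1)=2(y'-y).
\]
It has at most $2n^2$ solutions in $A^4$ with $y=y'$. For fixed $y\ne y'$, let $B$ be the image of $A\times A$ under the invertible affine map
\[
        (x,x')\longmapsto\Bigl(u-u',\ \frac{u+u'+1}{2(y'-y)}\Bigr).
\]
Then $|B|=n^2$ and $|B+B|=|A+A|^2\le|B|^{1+\eps}$. By Proposition~\ref{prop:divisor}, there are at most $\tau=n^{(2\log2+o(1))/\log(1/\eps)}$ solutions $(x,x')$. The equation thus has at most $3\tau n^2$ solutions in all, and Cauchy--Schwarz gives $|f(A,A)|\ge n^2/(3\tau)$. Since $3\le n^{2\eps}$, this is the upper bound in \eqref{eq:sharp}.

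We now prepare the proof of Proposition~\ref{prop:divisor}. First, we may replace $B$ by a subset of $F^2$ for some number field $F$. To see this, consider the $\Q$-algebra generated by all coordinates of points of $B$ and by the inverses of their nonzero differences. Its quotient by a maximal ideal is a number field $F$. The quotient map is injective on $B$, does not increase $|B+B|$, and preserves the equation $st=1$. None of our estimates will depend on $F$.

For each place $v$ of $F$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value on $\Q$, and put $w_v=[F_v:\Q_v]/[F:\Q]$. The weights $w_v$ above each place of $\Q$ sum to $1$. For $\alpha\in F^\times$, the product formula says that $\sum_vw_v\log|\alpha|_v=0$, and the logarithmic height is
\[
        \Ht(\alpha)=\sum_vw_v\log\max(1,|\alpha|_v)
        =\frac12\sum_vw_v\bigl|\log|\alpha|_v\bigr|.
\]

We also use Bukh's inequality for sums of dilates \cite[Theorem~3]{Bukh}. Writing $m\cdot B=\{mb:b\in B\}$, it says that for nonzero integers $m_1,\dots,m_j$,
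\begin{equation}\label{eq:bukh}
        |m_1\cdot B+\dots+m_j\cdot B|\le N^{1+\eps E},
        \qquad E=7+12\sum_{i=1}^j\log_2(1+|m_i|).
\end{equation}
Bukh works in $\Z$. The inequality transfers to $B$ by means of a homomorphism from the group generated by $B$ to $\Z$ that is injective on the finite sets involved.

\subsection*{Elements of small height}

\begin{lemma}\label{lem:height}
Let $R\subseteq S$ be nonempty, let $s_*\in F^\times$, and let $\eta\ge1$. Suppose that $\Ht(s/s_*)\le\eta$ for all $s\in R$. Then, for every integer $j\ge1$,
\[
        \log|R|\le\bigl(1/j+O(\eps j^2\eta)\bigr)\log N.
\]
\end{lemma}

\begin{proof}
Put $m=\lceil5e^{2j\eta}\rceil$. We claim that the sums $\sum_{i=0}^{j-1}m^is_i$, with $s_i\in R$, are all distinct. Otherwise $\sum_im^i\beta_i=0$, where the numbers $\beta_i=(s_i-s_i')/s_*$ are not all zero. Let $\beta$ be the last nonzero one, and put
\[
        \Pi_v=\prod_{i=0}^{j-1}\max(1,|s_i/s_*|_v)\max(1,|s_i'/s_*|_v).
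\]
At a finite place we have $|\beta|_v\le\Pi_v$. At an infinite place the relation gives $|\beta|_v\le(2/m)\max_i|\beta_i|_v\le(4/m)\Pi_v$. The product formula now yields $0\le\log(4/m)+2j\eta$, which is false. This proves the claim. By \eqref{eq:bukh},
\[
        |R|^j\le|B+m\cdot B+\dots+m^{j-1}\cdot B|\le N^{1+O(\eps j^3\eta)}.\qedhere
\]
\end{proof}

\subsection*{Elements separated by absolute values}
We sort the elements of $S$ by asking questions about their absolute values. Decision trees of valuations were used for sum--product estimates by Zhelezov and P\'alv\"olgyi \cite{ZP}. We write $H$ for Shannon entropy and $h$ for the binary entropy function.

Consider a finite rooted tree in which every internal node has two children and the leaves are distinct elements of $S$. Give the leaves positive probabilities summing to $1$. At an internal node, let $\theta\in(0,\frac12]$ be the conditional probability of the less likely child. For an integer $M$, call the tree \emph{$M$-separated} if, at each internal node, the sets of leaves below the two children can be named $R^-$ and $R^+$ so that one of the following holds:
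\begin{enumerate}[label=(\alph*)]
\item $\min_{s\in R^+}|s|_v>\max_{s\in R^-}|s|_v$ for some place $v$ above a prime $p>M$;
\item $\min_{s\in R^+}|s|_v\ge4M^2\theta^{-2}\max_{s\in R^-}|s|_v$ for some place $v$.
\end{enumerate}

\begin{lemma}\label{lem:tree}
The random leaf $s$ of an $M$-separated tree satisfies
\[
        H(s)\le\Bigl(\frac{\log2+o(1)}{\log M}+O(\eps\log M)\Bigr)\log N,
\]
where $o(1)\to0$ as $M\to\infty$, uniformly in all other parameters.
\end{lemma}

The idea is to add a random multiple of $(s,1/s)$ to a random point $Z$ of $B$. Small doubling means that the sum reveals little about $s$. On the other hand, each binary choice in the tree that remains hidden uses up about $\log M$ of the entropy of $Z$.

\begin{proof}
Write $\hat s=(s,1/s)$.

\smallskip
\emph{Step 1: a test for each child.}
Fix an internal node and its place $v$. Let $R_0,R_1$ be the sets of leaves below its children. Let $\pi_i:F^2\to F$ be the first coordinate if $R_i=R^-$, and the second coordinate if $R_i=R^+$. Put $a_i=\max_{s\in R_i}|\pi_i(\hat s)|_v$. For $s\in R_{1-i}$, the quantity $|\pi_i(\hat s)|_v$ exceeds $a_i$ in case (a), and is at least $4M^2\theta^{-2}a_i$ in case (b).

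If $v$ is finite, let $\varphi_i(z)$ be the class of $\pi_i(z)$ modulo the additive group $\{\alpha\in F:|\alpha|_v\le a_i\}$. If $v$ is infinite, use it to embed $F$ in $\C$, and let $\varphi_i(z)\in\Z^2$ index the cell containing $\pi_i(z)$ in a square grid of side $2M^2\theta^{-2}a_i$, shifted uniformly at random. For every $z\in F^2$ we have:
\begin{enumerate}[label=(P\arabic*)]
\item If $s\in R_{1-i}$, then the values $\varphi_i(z+k\hat s)$, $1\le k\le M$, are distinct.
\item If $s\in R_i$ and $1\le k\le M$, then $\varphi_i(z+k\hat s)-\varphi_i(z)$ lies in a fixed set of at most nine elements, and is nonzero with probability at most $\theta^2/M$.
\end{enumerate}
At a finite place, the difference in (P2) is always zero. There (P1) holds because, for $1\le k\le M$, we have $|k|_v=1$ in case (a) and $|k|_v\ge1/M$ in case (b). At an infinite place, the points in (P1) are at least two side lengths apart, while the displacement in (P2) is at most $\theta^2/(2M)$ side lengths.

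\smallskip
\emph{Step 2: the chain rule.}
Let $s$ be the random leaf, let $Z$ be uniform on $B$, let $k$ be uniform on $\{1,\dots,M\}$, and let $\omega$ be the collection of all grid shifts. Take these to be independent, and put
\[
        W=Z+k\hat s,\qquad Y=(W,k,\omega).
\]
Since $W\in B+k\cdot B$, inequality \eqref{eq:bukh} gives
\begin{equation}\label{eq:information}
        H(s)-H(s\mid Y)=H(W\mid k)-H(Z)=O(\eps\log M\log N).
\end{equation}

Walk from the root to $s$. At each internal node, record the index $b\in\{0,1\}$ of the next child, and then the value $\varphi_b(Z)$. For a fixed internal node $t$, let $p_t$ be the probability that it is visited, and let $\Phi_t$ be the list of test values along the path from the root to $t$. Thus $\Phi_t$ is a function of $(Z,\omega)$ alone. A subscript $t$ on $H$ or $\Prob$ denotes conditioning on a visit to $t$. This conditioning affects only $s$. With $\varphi_0,\varphi_1$ the tests at $t$, put
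\[
        J_t=\sum_{i=0}^1\Prob_t(b=i)\,H(\varphi_i(Z)\mid\Phi_t,\omega).
\]
Three applications of the chain rule give
\begin{gather}
        H(s)=\sum_tp_t\,h(\theta_t),\qquad \sum_tp_tJ_t\le\log N,\label{eq:chain1}\\
        H(s\mid Y)\le\sum_tp_t\Bigl(H_t(b\mid Y,\Phi_t)+H_t(\varphi_b(Z)\mid Y,b)\Bigr).\label{eq:chain2}
\end{gather}
Indeed, $\sum_tp_tJ_t$ is the entropy of all the recorded test values given $(s,\omega)$, which is at most $H(Z)$. Inequality \eqref{eq:chain2} holds because the full record determines $s$.

\smallskip
\emph{Step 3: the estimate at one node.}
Fix $t$ and write $\theta=\theta_t$. Since $(Y,b)$ determines $\varphi_b(W)$, property (P2) gives
\begin{equation}\label{eq:leak}
        H_t(\varphi_b(Z)\mid Y,b)\le h(\theta^2/M)+(\theta^2/M)\log8=o(1)\,h(\theta).
\end{equation}

Put $\delta=1/\log M$, and let $\mu_i$ be the conditional distribution of $\varphi_i(Z)$ given $(\Phi_t,\omega)$. Call the child $i$ \emph{plausible} if $\mu_i(\varphi_i(W))\ge1/(\delta M)$. Whether this happens is determined by $(Y,\Phi_t)$.

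At most $\delta M$ values have $\mu_i$-mass at least $1/(\delta M)$. So, fixing $s,Z,\omega$ and using (P1), we obtain
\begin{equation}\label{eq:false}
        \Prob_t(i\text{ is plausible}\mid b=1-i)\le\delta.
\end{equation}
Next, the nonnegative random variable $-\log\mu_i(\varphi_i(Z))$ is independent of $s$ and has mean $H(\varphi_i(Z)\mid\Phi_t,\omega)$. Markov's inequality and (P2) therefore give
\begin{equation}\label{eq:miss}
        \alpha:=\Prob_t(b\text{ is not plausible})\le\frac{J_t}{\log(\delta M)}+\frac{\theta^2}{M}.
\end{equation}
We claim that
\begin{equation}\label{eq:bit}
        H_t(b\mid Y,\Phi_t)\le\alpha\log2+o(1)\,h(\theta).
\end{equation}

Suppose first that $\theta\ge\sqrt\delta$. Reveal whether the wrong child $1-b$ is plausible. By \eqref{eq:false} this costs entropy at most $h(\delta)$. If the wrong child is not plausible, then $b$ is determined unless neither child is plausible. Hence the left side of \eqref{eq:bit} is at most $h(\delta)+(\alpha+\delta)\log2$. This suffices, since $h(\delta)+\delta=o(h(\sqrt\delta))$.

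Suppose now that $\theta<\sqrt\delta$, and let $0$ be the more likely child. Predict $b$ by the distribution $(1-\theta,\theta)$ if the child $0$ is plausible, and by $(\frac12,\frac12)$ if it is not. Conditional entropy is at most the expected logarithmic loss of any prediction. By \eqref{eq:false}, the left side of \eqref{eq:bit} is therefore at most
\[
        (\alpha+\theta)\log2+(1-\theta)\log\frac1{1-\theta}+\delta\theta\log\frac1\theta
        \le\alpha\log2+2\theta+\delta h(\theta).
\]
Since $\theta\le h(\theta)/\log(1/\sqrt\delta)$, this proves \eqref{eq:bit}.

\smallskip
Finally, insert \eqref{eq:leak}, \eqref{eq:miss}, and \eqref{eq:bit} into \eqref{eq:chain2}, and use \eqref{eq:chain1}. We get
\[
        H(s\mid Y)\le\frac{\log2}{\log(\delta M)}\log N+o(1)\,H(s).
\]
Together with \eqref{eq:information}, this proves the lemma.
\end{proof}

\subsection*{Completing the divisor bound}
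Large primes are handled by condition (a). At the other places we create the gaps needed for (b) by discarding elements, as in the metric Ramsey arguments of Bartal, Linial, Mendel, and Naor \cite{BLMN}.

\begin{proof}[Proof of Proposition~\ref{prop:divisor}]
We may assume that $S$ is nonempty. Put
\[
        \ell=\log(1/\eps),\qquad M_1=\lfloor\eps^{-1}\ell^{-8}\rfloor,\qquad M_2=\lceil e^{\ell^2}\rceil.
\]
Since $|B+B|\ge2N-1$, we have $\eps\log N\ge\log(3/2)$. So additive constants can be absorbed into $O(\ell^{-2}\log N)$.

Partition $S$ into classes according to the values of $|s|_v$ at all places above primes $p>M_1$. Choose one representative of each class. Any two representatives differ at such a place, so repeated division at a threshold arranges them as the leaves of a tree satisfying (a). Apply Lemma~\ref{lem:tree} with $M=M_1$ and the uniform distribution. It shows that there are at most $N^{(\log2+o(1))/\ell}$ classes. It remains to prove that every class $C$ satisfies
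\begin{equation}\label{eq:class}
        \log|C|=O(\ell^{-2}\log N).
\end{equation}

Say that a nonempty set $R\subseteq C$ \emph{splits} if there are a place $v$ and nonempty subsets $R^-,R^+\subseteq R$ such that
\begin{gather}
        |R^-|^{1/2}+|R^+|^{1/2}\ge|R|^{1/2},\label{eq:split1}\\
        \min_{s\in R^+}|s|_v\ge\frac{16M_2^2\,|R|}{\min(|R^-|,|R^+|)}\,\max_{s\in R^-}|s|_v.\label{eq:split2}
\end{gather}

Suppose that $R$ does not split, and fix a place $v$. List the numbers $\log|s|_v$, $s\in R$, in nondecreasing order, and for $0<u\le1$ let $q(u)$ be the one in position $\lceil u|R|\rceil$. For $j\ge1$, the sets
\[
        \{s\in R:\log|s|_v\le q(2^{-j-1})\}
        \quad\text{and}\quad
        \{s\in R:\log|s|_v\ge q(2^{-j})\}
\]
have densities at least $2^{-j-1}$ and $1-2^{-j}$ in $R$. They satisfy \eqref{eq:split1}, because $2^{-(j+1)/2}\ge2^{-j}$. So they violate \eqref{eq:split2}, and hence
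\[
        q(2^{-j})-q(2^{-j-1})\le\log(2^{j+5}M_2^2).
\]
The same argument gives the same bound for $q(1-2^{-j-1})-q(1-2^{-j})$. Therefore
\[
        \frac1{|R|}\sum_{s\in R}\bigl|\log|s|_v-q(\tfrac12)\bigr|
        =\int_0^1|q(u)-q(\tfrac12)|\,du
        \le2\sum_{j\ge1}2^{-j}\log(2^{j+5}M_2^2)=O(\ell^2).
\]
For $s,s'\in C$, only the infinite places and the places above primes $p\le M_1$ contribute to $\Ht(s/s')$. Their total weight is at most $M_1$. Thus the mean of $\Ht(s/s')$ over $R\times R$ is $O(M_1\ell^2)=O(\eps^{-1}\ell^{-6})$. By Markov's inequality, there is an $s_*\in R$ such that $\Ht(s/s_*)=O(\eps^{-1}\ell^{-6})$ for at least half of the elements $s\in R$. Lemma~\ref{lem:height}, with $j=\lceil\ell^2\rceil$, now shows that every set that does not split has size at most $D$, where
\[
        \log D=O(\ell^{-2}\log N).
\]

Now grow a tree from $C$. Whenever a set $R$ splits, give it the children $R^-$ and $R^+$, which are disjoint by \eqref{eq:split2}. When a set does not split, stop, and choose one of its elements as the leaf. Move from $R$ to its children with probabilities proportional to $|R^-|^{1/2}$ and $|R^+|^{1/2}$. The smaller probability $\theta$ satisfies $\theta^2\ge\min(|R^-|,|R^+|)/(4|R|)$, so \eqref{eq:split2} gives condition (b) with $M=M_2$.

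By \eqref{eq:split1}, the step from $R$ to $R^\pm$ has probability at most $(|R^\pm|/|R|)^{1/2}$. Hence every leaf has probability at most $(D/|C|)^{1/2}$. Lemma~\ref{lem:tree} gives
\[
        \tfrac12\log(|C|/D)\le H(s)=O\bigl((\ell^{-2}+\eps\ell^2)\log N\bigr)=O(\ell^{-2}\log N).
\]
This proves \eqref{eq:class}, and with it Proposition~\ref{prop:divisor} and Theorem~\ref{thm:sharp}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\noindent\textbf{Further consequences.}
For $\eta>0$, let $C(\eta)$ be the infimum of the numbers $C$ such that
\[
        |f(A,A)|\gg_{\eta,C}|A|^{2-\eta}\Bigl(\frac{|A+A|}{|A|}\Bigr)^{-C}
\]
holds for all nonempty finite sets $A\subset\R$. Theorem~\ref{thm:sharp} shows that $C(\eta)$ is exponential in $1/\eta$. More precisely, as $\eta\to0$,
\[
        2^{(1/2-o(1))/\eta}\le C(\eta)\le2^{(2+o(1))/\eta}.
\]
For the upper bound, choose $\eps=2^{-(2+o(1))/\eta}$ so that $c(n,\eps)\le\eta$, and take $C=1/\eps$. Sets with $|A+A|>|A|^{1+\eps}$ are then covered by the trivial bound $|f(A,A)|\ge|A|$. For the lower bound, choose $\eps=2^{-(1/2-o(1))/\eta}$ so that $c(n,\eps)\ge\eta+\eta^2$. Letting $n\to\infty$ gives $C\eps\ge\eta^2$.

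Theorem~\ref{thm:explicit} also has a geometric form. By \eqref{eq:translation} we may take $A$ to consist of positive numbers. The squared distance between $(x,\sqrt{2x})$ and $(y+\frac12,0)$ is $f(x,y)+\frac14$. So, for arbitrarily large $n$, there are $n$ points on a parabola and $n$ points on its axis with at most $n^{2-1/30}$ distinct distances between the two sets.

\medskip
\noindent\textbf{Remaining questions.}
We have not determined the least possible exponent of $|f(A,A)|$ for unrestricted sets. By \cite{SZ} and Theorem~\ref{thm:explicit}, it lies between $3/2$ and $59/30$. We do not expect the saving $1/30$ to be optimal.

The two constants in \eqref{eq:sharp} differ by a factor of four. One factor of two comes from the residue degrees in the tower. It disappears when $\log(1/\eps)\sim\log\log n$, since the progressions of Section~\ref{sec:warmup} can then be used. The other comes from bounding each hyperbola separately, although only an average over $y$ and $y'$ is needed. It would be interesting to know whether $\log(1/\eps)\limsup_{n\to\infty}c(n,\eps)$ converges as $\eps\to0$, and to find the limit if it does.

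\end{document}
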